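\documentclass{amsart}
\usepackage[a4paper, top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}

\title{A short proof of the refined Lusin type theorem for gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Masi and Marchese proved that a Borel vector field agrees with the gradient of a $C^1$ function outside a set of small measure $\mu$, with $L^p$ estimates in which the component orthogonal to the decomposability bundle of $\mu$ has a coefficient arbitrarily close to $1$. We give a short proof which uses only textbook results. The orthogonal component is approximated by one application of the Hahn--Banach theorem, and what remains is corrected by one-dimensional oscillations. The constant we obtain does not depend on the dimension.
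\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the \emph{refined Lusin type theorem for gradients} of De Masi and Marchese, Theorem 1.1 of \cite{DM}. That result sharpens a theorem of Alberti \cite{Alb} and its extension to Radon measures by Marchese and Schioppa, Theorem 2.1 of \cite{MS}. Let $V(\mu,\cdot)$ be the decomposability bundle of a Radon measure $\mu$, whose definition is recalled in Section \ref{s:notation}. For a vector field $f$, we write $f_V(x)$ and $f_{V^\perp}(x)$ for the orthogonal projections of $f(x)$ onto $V(\mu,x)$ and $V(\mu,x)^\perp$.

\begin{theorem}\label{t:main}
Consider a Radon measure $\mu$ on $\R^n$, an open set $\Omega\subset\R^n$ with $\mu(\Omega)<\infty$, and a Borel map $f\colon\Omega\to\R^n$. Given $\varepsilon,\sigma>0$, one can find a compact set $K\subset\Omega$ and $g\in C^1(\R^n)$ such that
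\begin{gather}
\mu(\Omega\setminus K)<\varepsilon,\qquad Dg=f\quad\text{on }K,\label{e:main1}\\[4pt]
\|Dg\|_{p}\leq 7\Big(\frac{\mu(\Omega)}{\varepsilon}\Big)^{1-\frac1p}\|f_V\|_{p}+(1+\sigma)\|f_{V^\perp}\|_{p}
\qquad\text{for all }p\in[1,\infty],\label{e:main2}
\end{gather}
where $\|\cdot\|_p$ is the norm of $L^p(\Omega,\mu)$. For $p=\infty$, the left-hand side of \eqref{e:main2} may be replaced by $\sup_{\R^n}|Dg|$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] In \cite{DM} one has $\sigma=\varepsilon$, and the coefficient of $\|f_V\|_p$ is written as $C\varepsilon^{1/p-1}$. Theorem \ref{t:main} gives that inequality with $C=7\max\{1,\mu(\Omega)\}$. It gives it with $C=7$ if the exceptional set is measured by $\mu(\Omega\setminus K)<\varepsilon\mu(\Omega)$, as in \cite{Alb,MS}.

\item[(ii)] The constant is denoted by $C(n)$ in \cite{DM}, but this presupposes such a normalization: the factor $\mu(\Omega)^{1-1/p}$ in \eqref{e:main2} cannot be dropped. To see this, take $\Omega=(0,1)^2$, $\mu=m\mathcal L^2$ and $f(x)=(0,x_1)$, so that $f=f_V$. Since $\operatorname{curl}f\neq0$, the field $f$ has distance $c>0$ in $L^1(\Omega,\mathcal L^2)$ from the gradients of $C^1$ functions. By H\"older's inequality, \eqref{e:main1} forces $c\leq(\varepsilon/m)^{1-1/p}\|Dg-f\|_{L^p(\Omega,\mathcal L^2)}$. As $|f|\le1$, this gives $\|Dg\|_p/\|f\|_p\geq c\,(m/\varepsilon)^{1-1/p}-1$.
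\end{itemize}
\end{remark}

The proof in \cite{DM} quotes \cite{MS} for the component $f_V$. For $f_{V^\perp}$ it relies on the cone-null sets and width functions of Alberti and Marchese (Lemmas 7.5 and 4.12 of \cite{AM}), which are localized by a covering argument, glued and iterated. A quantitative Lusin theorem and a decomposition of the datum into layers then yield the $L^p$ estimates.

We replace the whole treatment of $f_{V^\perp}$ by Lemma \ref{l:normal}. A functional separating $f_{V^\perp}$ from the gradients is a divergence-free measure, and the density of such a measure lies in $V(\mu,\cdot)$ by the definition of the bundle. Working with one large exponent gives the estimates for all $p$ at once. The error left by this approximation need not be orthogonal to the bundle, but it is small, so it can be corrected together with $f_V$. For this last step one could quote \cite{MS}; we prove what is needed in Lemmas \ref{l:osc} and \ref{l:exact}.

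Several of the ideas have precedents. The description by duality of the fields normal to a measure goes back to Bouchitt\'e, Champion and Jimenez \cite{BCJ}. Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{AAB} show that the bundle of \cite{BCJ} coincides with $V(\mu,\cdot)$, and use the dual description to construct non-differentiable Lipschitz functions. Lemma \ref{l:normal} is a variant of this duality. In Lemma \ref{l:osc} we use a periodic profile whose phase is selected by averaging. The same device appears, for the Lebesgue measure, in Propositions 3.1 and 3.2 of Oleinik \cite{Ole}, and it is a one-dimensional counterpart of the randomly translated grids of \cite{MS}. The iteration in Lemma \ref{l:exact} is that of \cite{Alb}. Our contribution is to combine these ideas into a direct proof of Theorem \ref{t:main}.

The proof occupies Section \ref{s:proof}. In Section \ref{s:flat} we comment on the application to the flat chain conjecture.

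\section{Notation and preliminaries}\label{s:notation}

The total variation of a vector measure $T$ is denoted by $|T|$, and its mass by $\mathbb M(T):=|T|(\R^n)$. We write $\one_E$ for the indicator function of a set $E$ and $\mu\llcorner E$ for the restriction of $\mu$ to $E$. Maps defined on $\Omega$ are extended by zero. The space $C_0(\R^n;\R^n)$ of continuous fields vanishing at infinity carries the norm $\sup|h|$.

The symbol $\|\cdot\|_p$ stands for the norm of $L^p(\Omega,\mu)$, with one convention: \emph{for $u\in C^1(\R^n)$, we let $\|Du\|_\infty$ be the supremum of $|Du|$ over all of $\R^n$}. This only strengthens our upper bounds. If $\mu(\Omega)=1$, the $L^p(\Omega,\mu)$ norm of a given map is nondecreasing in $p$ and tends to its $L^\infty(\Omega,\mu)$ norm as $p\to\infty$.

We adopt the same definition of the bundle as \cite{DM}. For its equivalence with the original one, see Theorem 6.4 of \cite{AM}.

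\begin{definition}[Decomposability bundle]\label{d:bundle}
The \emph{decomposability bundle} of $\mu$ is a Borel map $x\mapsto V(\mu,x)$, with values in the linear subspaces of $\R^n$, characterized as follows. At $\mu$-a.e.\ $x$, the space $V(\mu,x)$ consists of those $v\in\R^n$ for which some $\R^n$-valued measure $T$ with $\operatorname{div}T=0$ satisfies
\[
|T-v\mu|(B(x,r))=o\big(\mu(B(x,r))\big)\qquad\text{as }r\to0.
\]
\end{definition}

We will use two standard facts.

\begin{itemize}
\item[(a)] \emph{If $T$ is a finite $\R^n$-valued measure with $\operatorname{div}T=0$, and $T=\tau\mu+T_s$ is its Lebesgue decomposition with respect to $\mu$, then $\tau(x)\in V(\mu,x)$ for $\mu$-a.e.\ $x$.} Indeed, by the Lebesgue--Besicovitch differentiation theorem, at $\mu$-a.e.\ $x$ we have
\[
|T-\tau(x)\mu|(B(x,r))=\int_{B(x,r)}|\tau-\tau(x)|\dif\mu+|T_s|(B(x,r))=o\big(\mu(B(x,r))\big).
\]

\item[(b)] \emph{If $\nu$ is a finite Borel measure on $\R^n$ and $1\le q<\infty$, then every Borel field $F$ with $|F|\leq M$ $\nu$-a.e.\ is the limit in $L^q(\nu)$ of fields $h_j\in C_c(\R^n;\R^n)$ with $\sup|h_j|\leq M$.} It suffices to use the density of $C_c$ in $L^q(\nu)$ and to compose with the nearest-point projection onto the closed ball of radius $M$.
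\end{itemize}

\section{Proof of the main result}\label{s:proof}

We need three lemmas. In each of them $\mu(\Omega)=1$ and $f\colon\Omega\to\R^n$ is a bounded Borel map. The bundle enters only in the first.

\begin{lemma}[approximation of orthogonal fields]\label{l:normal}
Assume that $f(x)\in V(\mu,x)^\perp$ for $\mu$-a.e.\ $x\in\Omega$. Then for every $\eta>0$ there is $u\in C_c^\infty(\R^n)$ such that
\[
\|Du-f\|_1<\eta,\qquad \|Du\|_p\leq\|f\|_p+2\eta\quad\text{for all }p\in[1,\infty].
\]
\end{lemma}

\begin{proof}
Set $M:=\|f\|_\infty$, fix $q\in[1,\infty)$ with $\|f\|_q>M-\eta$, and let
\[
A:=\big\{h\in C_0(\R^n;\R^n):\ \sup|h|<M+\eta,\ \ \|h-f\|_q<\eta\big\}.
\]
It is enough to find $u\in C_c^\infty(\R^n)$ with $Du\in A$. Indeed, for $p\leq q$ we then have $\|Du-f\|_p<\eta$, while for $p\geq q$ we have $\|Du\|_p<M+\eta<\|f\|_p+2\eta$.

Suppose that no such $u$ exists. The set $A$ is open and convex, and it is nonempty by (b). By the Hahn--Banach and Riesz theorems, there is a finite vector measure $T\neq0$ such that
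\[
\int Du\cdot\mathrm dT=0\quad\text{for all }u\in C_c^\infty(\R^n),
\qquad
\int h\cdot\mathrm dT\geq0\quad\text{for all }h\in A.
\]
The first condition says that $\operatorname{div}T=0$. Write $T=\tau\mu+T_s$ as in (a), and pick a Borel set $E\subset\Omega$ with $\mu(E)=1$ and $|T_s|(E)=0$ on which $|f|\leq M$. By (b), there are fields $h_j\in C_c(\R^n;\R^n)$ with $\sup|h_j|\leq M$ which converge to $\one_Ef$ in $L^q(\mu\llcorner\Omega+|T|)$. Hence $\|h_j-f\|_q\to0$ and, by (a) and the assumption on $f$,
\[
\int h_j\cdot\mathrm dT\longrightarrow\int_E f\cdot\tau\dif\mu=0.
\]
As soon as $\|h_j-f\|_q<\eta/2$, the set $A$ contains $h_j-\varphi$ for every $\varphi\in C_0(\R^n;\R^n)$ with $\sup|\varphi|\leq\eta/2$, so that $\int\varphi\cdot\mathrm dT\leq\int h_j\cdot\mathrm dT$. Taking the supremum over $\varphi$, we obtain $\frac\eta2\,\mathbb M(T)\leq\int h_j\cdot\mathrm dT\to0$. This contradicts $T\neq0$.
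\end{proof}

\begin{lemma}[approximation of arbitrary fields]\label{l:osc}
For every $\delta\in(0,1)$ and $\eta>0$ there is $u\in C_c^\infty(\R^n)$ such that
\[
\mu\big(\{x\in\Omega:|Du-f|>\eta\}\big)<2\delta,\qquad
\|Du\|_p\leq4^{\frac1p}\delta^{\frac1p-1}\|f\|_p+\eta\quad\text{for all }p\in[1,\infty].
\]
\end{lemma}

\begin{proof}
Let $S:=(0,\delta)+\Z$, and let $\psi\colon\R\to\R$ be smooth and $1$-periodic, with $\psi'=1$ outside $S$ and $|\psi'|\leq1/\delta$. For instance, take $\psi'=1-\rho$ on $[0,1]$, where $\rho\in C_c^\infty((0,\delta))$ has integral $1$ and $0\leq\rho\leq1+1/\delta$.

Rounding the coordinates of $f$ towards zero on a fine grid gives a simple map. Inner regularity, applied to its level sets, provides finitely many vectors $v_i$ and disjoint compact sets $K_i\subset\Omega$ of positive measure such that
\[
\mu\Big(\Omega\setminus\bigcup_iK_i\Big)<\delta,\qquad |v_i|\leq|f|\ \text{ and }\ |f-v_i|\leq\frac\eta2\quad\text{on }K_i.
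\]
Choose disjoint open sets $U_i$ with $K_i\subset U_i\subset\Omega$ and $\mu(U_i)\leq2\mu(K_i)$, and cut-off functions $\chi_i\in C_c^\infty(U_i;[0,1])$ equal to $1$ on $K_i$. Fix $N>0$ so large that $\sup|\psi|\,\|D\chi_i\|_\infty\leq N\eta/2$ for every $i$.

For each $x$, the set of $t\in[0,1]$ with $Nv_i\cdot x+t\in S$ has length $\delta$. By Fubini's theorem, there is $t_i\in[0,1]$ such that
\[
B_i:=\{x\in U_i:Nv_i\cdot x+t_i\in S\}\qquad\text{satisfies}\qquad\mu(B_i)\leq\delta\mu(U_i).
\]
We define
\[
u(x):=\frac1N\sum_i\chi_i(x)\,\psi(Nv_i\cdot x+t_i),\qquad
F(x):=\sum_i\chi_i(x)\,\psi'(Nv_i\cdot x+t_i)\,v_i.
\]
By the choice of $N$, we have $|Du-F|\leq\eta/2$ on $\R^n$. Since $F=v_i$ on $K_i\setminus B_i$, it follows that $|Du-f|\leq\eta$ on $\bigcup_i(K_i\setminus B_i)$. The complement of this set in $\Omega$ has measure less than $\delta+\sum_i\mu(B_i)\leq2\delta$.

Finally, $|F|\leq|v_i|$ on $U_i\setminus B_i$, $|F|\leq|v_i|/\delta$ on $B_i$, and $F=0$ elsewhere. Thus $\sup|F|\leq\|f\|_\infty/\delta$, because each $K_i$ has positive measure. For $p<\infty$,
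\[
\|F\|_p^p\leq(1+\delta^{1-p})\sum_i|v_i|^p\mu(U_i)\leq4\delta^{1-p}\sum_i|v_i|^p\mu(K_i)\leq4\delta^{1-p}\|f\|_p^p.\qedhere
\]
\end{proof}

\begin{lemma}[removing the error]\label{l:exact}
For every $\delta\in(0,1)$ and $\eta>0$ there is $w\in C^1(\R^n)$ such that
\[
\mu\big(\{x\in\Omega:Dw\neq f\}\big)<4\delta,\qquad
\|Dw\|_p\leq4^{\frac1p}\delta^{\frac1p-1}\|f\|_p+\eta\quad\text{for all }p\in[1,\infty].
\]
\end{lemma}

\begin{proof}
For $j\geq0$ let $\delta_j:=2^{-j}\delta$ and $\eta_j:=4^{-j}\delta\eta/6$. Starting from $f_0:=f$, let $u_j$ be given by Lemma \ref{l:osc} applied to $f_j,\delta_j,\eta_j$, and set
\[
G_j:=\{x\in\Omega:|f_j-Du_j|\leq\eta_j\},\qquad f_{j+1}:=\one_{G_j}(f_j-Du_j).
\]
For $j\geq1$ we have $|f_j|\leq\eta_{j-1}$, hence
\[
\|Du_j\|_\infty\leq\frac{\eta_{j-1}}{\delta_j}+\eta_j\leq\frac56\,2^{-j}\eta.
\]
Therefore $w:=\sum_{j\geq0}(u_j-u_j(0))$ belongs to $C^1(\R^n)$ and $\|Dw\|_p\leq\|Du_0\|_p+5\eta/6$. Since $\eta_0\leq\eta/6$, this is the required estimate. On $\bigcap_jG_j$ we have $f-\sum_{j\leq k}Du_j=f_{k+1}\to0$, that is, $Dw=f$. The complement of this set in $\Omega$ has measure less than $\sum_{j\geq0}2\delta_j=4\delta$.
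\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\varepsilon>\mu(\Omega)$, or if $f=0$ $\mu$-a.e., we can take $g=0$. Otherwise we set $\delta:=\varepsilon/(6\mu(\Omega))\leq1/6$ and divide $\mu$ by $\mu(\Omega)$. This leaves the bundle unchanged and multiplies the three $L^p(\Omega,\mu)$ norms in \eqref{e:main2} by the same factor. So from now on $\mu(\Omega)=1$, and we look for $K$ and $g$ with $\mu(\Omega\setminus K)<6\delta$, $Dg=f$ on $K$, and
\begin{equation}\label{e:goal}
\|Dg\|_p\leq7(6\delta)^{\frac1p-1}\|f_V\|_p+(1+\sigma)\|f_{V^\perp}\|_p\qquad\text{for all }p\in[1,\infty].
\end{equation}

Fix $\eta>0$ with $7\eta/\delta\leq\|f_V\|_1+\sigma\|f_{V^\perp}\|_1$, and a Borel set $G\subset\Omega$ with $\mu(\Omega\setminus G)<\delta$ on which $f$ is bounded. Lemma \ref{l:normal}, applied to $\one_Gf_{V^\perp}$ with $\delta\eta$ in place of $\eta$, gives $u\in C_c^\infty(\R^n)$ such that
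\[
\|Du-\one_Gf_{V^\perp}\|_1<\delta\eta,\qquad\|Du\|_p\leq\|f_{V^\perp}\|_p+2\eta\quad\text{for all }p\in[1,\infty].
\]
By Chebyshev's inequality, the set $H:=\{x\in G:|Du-f_{V^\perp}|\leq\eta\}$ satisfies $\mu(\Omega\setminus H)<2\delta$. The field $r:=\one_H(f-Du)$ is bounded and $|r|\leq|f_V|+\eta$. Let $w$ be given by Lemma \ref{l:exact} applied to $r,\delta,\eta$, and define $g:=u+w$.

We have $Dg=f$ on $H\cap\{Dw=r\}$, whose complement in $\Omega$ has measure less than $6\delta$. By inner regularity, this set contains a compact set $K$ with $\mu(\Omega\setminus K)<6\delta$. Moreover, for every $p\in[1,\infty]$,
\[
\|Dg\|_p\leq\|f_{V^\perp}\|_p+4^{\frac1p}\delta^{\frac1p-1}\big(\|f_V\|_p+\eta\big)+3\eta
\leq\|f_{V^\perp}\|_p+6(6\delta)^{\frac1p-1}\|f_V\|_p+\frac{7\eta}{\delta}.
\]
Since $7\eta/\delta\leq\|f_V\|_p+\sigma\|f_{V^\perp}\|_p$ and $(6\delta)^{1/p-1}\geq1$, this proves \eqref{e:goal}.
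\end{proof}

\section{Flat chain conjecture}\label{s:flat}

When $f_V=0$, the function $g$ of Theorem \ref{t:main} has Lipschitz constant at most $(1+\sigma)\|f\|_\infty$ on $\R^n$, whatever the value of $\varepsilon$. This is the case $k=1$ of Conjecture 4.1 of \cite{DM}, from which De Masi and Marchese derive the one-dimensional case of the flat chain conjecture of Ambrosio and Kirchheim \cite{AK}. Another short proof of that case is due to Bouafia and De Pauw \cite{BD}.

The Lipschitz bound is specific to $k=1$. If one repeats the separation argument of Lemma \ref{l:normal} for $k$-forms, the quantity under control is $\sup|d\phi|$. For $k\geq2$ this does not bound the Lipschitz constants of the coefficients of the $(k-1)$-form $\phi$, as the conjecture of \cite{DM} requires. Indeed, counterexamples to the flat chain conjecture for $2\leq k<n$ have recently been announced in \cite{NF}.

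\end{document}
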